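\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\spX}{\mathscr{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\gate}{[Q,Q^*]}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{A short proof of metastability\\ for hard-core dynamics on bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider hard-core dynamics on a finite bipartite graph with large activities that
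favour one of the two parts. Under isoperimetric hypotheses, den Hollander, Nardi and
Taati determined the mean and the limiting law of the time needed to pass from the weak
part to the strong part, and the gate through which the passage occurs. We give a short
and self-contained proof of their three theorems. The time spent in the starting
configuration is exactly exponential, and one elementary bound on the Green function
shows that the time spent elsewhere is negligible. The same bound shows that the expected
number of gate crossings tends to one, which gives the pre-factor. Two side assertions of
the original theorems are false as worded. We give counterexamples and prove corrected
versions.

\medskip\noindent
\emph{Keywords:} Hard-core model, bipartite graphs, metastability, Green function,
submodularity.\\
\emph{MSC2020:} 60J27; 60K35; 82C20.
\end{abstract}

\section{Introduction and main results}
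\label{sec:intro}

\subsection{Background}

A system is \emph{metastable} when it lingers in a state that is not its equilibrium and
leaves this state only through a rare fluctuation. For particle systems at low temperature
or high density, the fluctuation is the creation of a \emph{critical droplet}. One asks how
long the wait is on average, how it is distributed, and which droplets occur. Three general
methods address these questions:
\begin{enumerate}[label=(\Roman*)]
\item the \emph{path-wise approach} \cite{CGOV,OV,FMNS}, based on the energy landscape and
on recurrence;
\item the \emph{potential-theoretic approach} \cite{BEGK,BH}, based on estimates of
capacities;
\item the \emph{martingale approach} \cite{BL10,BL11}, which observes the process only while
it is at the bottom of a valley.
\end{enumerate}

Hard-core dynamics on grids with equal activities was analysed by Nardi, Zocca and
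Borst~\cite{NZB}. Den Hollander, Nardi and Taati~\cite{HNT} treated general bipartite graphs
with unequal activities, and their results were later applied to wireless
networks~\cite{BHNT}. Their proof, the only one we know, follows approach~(II). It uses two
Nash-Williams inequalities, an ultrametric of critical resistances, a priori voltage bounds,
an induction over deeper and deeper target sets, a renewal theorem proved with
characteristic functions, and a general theory of critical gates.

In the present paper we replace all of these by one bound: the Green function is Lipschitz
with respect to the resistance of paths. The time spent in the starting configuration has an
exponential law with some mean~$R$, and the bound shows that the rest of the crossover time
is negligible. To find~$R$ we count transitions. The expected number of crossings of the gate
is asymptotically an explicit multiple of~$R$, and it also tends to~$1$. No variational
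principle is needed, and no result of \cite{HNT} is used.

Several ingredients have earlier sources. The facts about Green functions belong to the
classical theory of electric networks~\cite{LP}. Separating the time spent at the bottom of
a valley from a negligible remainder is the idea of Beltr\'an and Landim~\cite{BL10,BL11}.
Lemmas~\ref{lem:trap}--\ref{lem:sides} below are shortened forms of arguments in
\cite[Proposition~5.4, Lemma~5.2, Proposition~5.6]{HNT}, the first of which goes back to the
Ising model \cite[Section~17.3.1]{BH}. Expected numbers of crossings also appear in
\cite{HNT}, where they are deduced from the sharp capacity estimate; we argue in the opposite
direction. For the rerouting of paths by submodularity in Lemma~\ref{lem:mandatory}, compare
Montanari and Saberi~\cite{MS}.

Section~\ref{sec:model} describes the model and Section~\ref{sec:results} states the
theorems. Section~\ref{sec:chains} contains the two facts about Markov chains that we need,
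and Section~\ref{sec:hardcore} the four facts about the hard-core model. The theorems are
proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} gives the counterexamples, and
Appendix~\ref{sec:appendix} proves the lemmas.

\subsection{Model}
\label{sec:model}

Fix a finite connected bipartite graph with non-empty parts $U$ and $V$. A
\emph{configuration} is an independent set $x\subseteq U\cup V$, whose elements are the sites
that carry a particle. We write $\spX$ for the set of configurations, and $x_U=x\cap U$,
$x_V=x\cap V$. Each particle dies at rate~$1$. At an empty site with no occupied neighbour, a
particle is born at rate $\lambda$ if the site is in $U$, and at rate $\bl$ if it is in $V$.
We let $\lambda\to\infty$ with
\begin{equation}
\bl=\lambda^{1+\alpha+o(1)},\qquad 0<\alpha<1 \text{ fixed}.
\end{equation}
We work in continuous time throughout, and $T_z$ is the first hitting time of $z$. The
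\emph{crossover time} is $T_v$ for the process started at $u$, where $u$ and $v$ are the
configurations that occupy all of $U$ and all of $V$, respectively.

We write $f\preceq f'$ if $f=O(f')$, and $f\asymp f'$ if also $f'\preceq f$. We write
$f\ll f'$ if $f\preceq\lambda^{-\varepsilon}f'$ for some $\varepsilon>0$. Constants may depend
on the graph, and $\lambda$ is always taken sufficiently large.

\subsection{Three metastability theorems}
\label{sec:results}

For $A\subseteq V$, let $N(A)\subseteq U$ be the set of its neighbours, and put
\[
\Delta(A)=\abs{N(A)}-\abs{A},\qquad \Delta(s)=\min_{\abs{A}=s}\Delta(A),\qquad
g(s)=\Delta(s)-\alpha(s-1).
\]
Call $A$ \emph{optimal} if $\Delta(A)=\Delta(\abs{A})$. An \emph{isoperimetric numbering} is a
list of distinct sites of $V$ whose initial segments are all optimal. The \emph{critical size}
$s^*$ is the least maximiser of $g$ on $\{1,\dots,\abs{V}\}$. The \emph{resettling size}
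$\tilde s$ is the least $s>s^*$ with $\Delta(s)\leq\alpha s$; its existence is understood as
part of (H2) below. We keep the labels of the hypotheses in \cite{HNT}.
\begin{itemize}[leftmargin=3em]
\item[(H0)] $\abs{U}<(1+\alpha)\abs{V}$.
\item[(H2)] Each site of $V$ is the first entry of an isoperimetric numbering of length
$\tilde s$.
\end{itemize}
The relevant time scales are
\begin{equation}
\label{eq:tau}
\tau_s=\frac{\lambda^{\Delta(s)+s-1}}{\bl^{\,s-1}}
=\lambda^{g(s)}\Big(\frac{\lambda^{1+\alpha}}{\bl}\Big)^{s-1},
\qquad
\tau=\max_{1\leq s\leq\tilde s}\tau_s=\lambda^{g(s^*)+o(1)}.
\end{equation}

\begin{theorem}[{\bf Order of the mean crossover time}]
\label{thm:order}
Under \textup{(H0)} and \textup{(H2)},
\[
\EE_u[T_v]\asymp\tau=\lambda^{\Delta(s^*)-\alpha(s^*-1)+o(1)}.
\]
In particular, $\EE_u[T_v]\asymp\tau_{s^*}$ if $s^*$ is the only maximiser of $g$ on
$\{1,\dots,\tilde s\}$, or if $\bl\succeq\lambda^{1+\alpha}$.
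\end{theorem}

\begin{theorem}[{\bf Exponential law}]
\label{thm:exp}
Under \textup{(H0)} and \textup{(H2)},
\[
\lim_{\lambda\to\infty}\ \sup_{t\geq0}\
\big|\PP_u\big(T_v>t\,\EE_u[T_v]\big)-e^{-t}\big|=0.
\]
\end{theorem}

A \emph{progression} is a sequence of subsets of $V$ in which each step inserts or deletes one
site. It is \emph{isoperimetric} if all its sets are optimal, and \emph{$\alpha$-bounded} if
all its sets $A$ satisfy $\Delta(A)-\alpha\abs{A}\leq\Delta(s^*)-\alpha s^*$. The third theorem
has two further hypotheses.
\begin{itemize}[leftmargin=3em]
\item[(H3)] $g(s)<g(s^*)$ for all $s\in\{0,\dots,\tilde s\}\setminus\{s^*\}$.
\item[(H4)] $\fA$ and $\fB$ are families of subsets of $V$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Their members are optimal, of size $s^*-1$ and $s^*$, respectively.
\item Some isoperimetric progression with sizes at most $s^*-1$ leads from $\varnothing$ to any
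given $A\in\fA$.
\item Some isoperimetric progression with sizes at least $s^*$ leads from any given $B\in\fB$
to a set of size $\tilde s$.
\item Every $\alpha$-bounded progression from $\varnothing$ to $V$ has a step from a member of
$\fA$ to a member of $\fB$.
\end{enumerate}
\end{itemize}
Let $Q^*$ be the set of configurations $A\cup(U\setminus N(B))$ with $A\in\fA$, $B\in\fB$ and
$A\subset B$. Let $Q$ be the set of configurations that arise from these by one birth on $U$.
The \emph{gate} $\gate$ is the set of possible transitions $x\to y$ with $x\in Q$ and
$y\in Q^*$.

\begin{theorem}[{\bf Critical gate}]
\label{thm:gate}
Under \textup{(H0)} and \textup{(H2)--(H4)}, the following hold as $\lambda\to\infty$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The mean crossover time is
\[
\EE_u[T_v]=\frac{1}{\abs{\gate}}\,\frac{\lambda^{\Delta(s^*)+s^*-1}}{\bl^{\,s^*-1}}\,[1+o(1)].
\]
\item With probability tending to $1$, the process started at $u$ makes exactly one transition
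$x\to y$ from $\gate$ up to time $T_v$, and the law of this transition tends to the uniform law
on $\gate$. Moreover, with probability tending to $1$:
\begin{enumerate}[label={\rm(\alph*)}]
\item the last visit to $u$ before $T_v$ precedes this transition, and every configuration from
that visit up to $y$ has at most $s^*-1$ particles on $V$;
\item from $y$ up to $v$, at least one of any two consecutive configurations has at least $s^*$
particles on $V$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}[{\bf Comparison with the original statements}]
\label{rem:compare}
These are Theorems~1.1--1.3 of \cite{HNT}. Our (H4.d) asks less than the condition there, which
also covers progressions ending at other sets $A$ with $\Delta(A)\leq\alpha\abs{A}$. The
conclusions differ in two places, in both of which the original wording is false.
\begin{enumerate}[label=(\arabic*)]
\item Theorem~1.1 of \cite{HNT} has $\tau_{s^*}$ in place of $\tau$. By \eqref{eq:tau}, the two
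have the same order exactly in the cases listed in Theorem~\ref{thm:order}. In the remaining
case, which does occur (Example~\ref{ex:tie}), only the exponent of $\tau_{s^*}$ is correct.
\item Theorem~1.3(ii) of \cite{HNT} asserts that all configurations before the gate have at most
$s^*-1$ particles on $V$, and that all configurations after it have at least $s^*$. The first
assertion fails if unsuccessful excursions from $u$ are included, and the second fails because a
particle on $V$ may die and be replaced at once (Example~\ref{ex:prism}). Items (a) and (b) allow
for just these two effects.
\end{enumerate}
Also, $\abs{\gate}$ is the cardinality of the gate. It equals the sum
$\sum_{A\subset B}\abs{N(B)\setminus N(A)}$ over $\fA\times\fB$ given in \cite{HNT} when different
pairs $(A,B)$ yield different elements of $Q^*$. Otherwise, as on complete bipartite graphs, that
sum may overcount.
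\end{remark}

\section{Reversible Markov chains}
\label{sec:chains}

In this section $X$ is any irreducible continuous-time Markov chain on a finite set, with rates
$K(x,y)$, that is reversible with respect to positive weights $w$. A \emph{transition} is a pair
$x\to y$ with $K(x,y)>0$, and its \emph{conductance} is $c(x,y)=w(x)K(x,y)=c(y,x)$. A \emph{path}
is a sequence of states linked by transitions. Let $d(x,y)$ be the minimum, over all paths from
$x$ to $y$, of the sum of $1/c$ along the path. This is a metric. Define the \emph{Green function}
\[
G_z(a,x)=\frac{1}{w(x)}\,\EE_a\int_0^{T_z}\mathbf{1}\{X(t)=x\}\,dt .
\]
Let $M^z_{xy}$ be the number of transitions $x\to y$ made during $(0,T_z]$. Since they occur at
rate $K(x,y)$ while the chain is at $x$,
\begin{equation}
\label{eq:count}
\EE_a[M^z_{xy}]=c(x,y)\,G_z(a,x).
\end{equation}
The next two lemmas are proved in Appendix~\ref{apx:green}.

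\begin{lemma}[{\bf Bounds on the Green function}]
\label{lem:green}
For all states $a,x,y,z$,
\begin{enumerate}[label={\rm(\alph*)}]
\item $G_z(a,x)=G_z(x,a)\leq G_z(a,a)$,
\item $\abs{G_z(a,x)-G_z(a,y)}\leq d(x,y)$,
\item $G_z(a,x)\leq\min\{d(a,z),\,d(x,z)\}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\bf Time at the starting point}]
\label{lem:local}
For the chain started at $a\neq z$, the total time spent at $a$ before $T_z$ is exponentially
distributed with mean $w(a)G_z(a,a)$.
\end{lemma}

\section{Hard-core dynamics on bipartite graphs}
\label{sec:hardcore}

From now on (H0) and (H2) are in force. The lemmas of this section are proved in
Appendices~\ref{apx:trap}--\ref{apx:gate}.

\subsection{Preparatory observations}

The hard-core dynamics is reversible with respect to
\[
w(x)=\lambda^{-\abs{U\setminus x}}\,\bl^{\abs{x_V}}=\lambda^{-H(x)+o(1)},
\qquad H(x)=\abs{U\setminus x}-(1+\alpha)\abs{x_V}.
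\]
Note that $w(u)=1$. Because deaths have rate~$1$, every transition has conductance
$c(x,y)=w(x\cup y)$. Adding particles one at a time, we obtain
\begin{equation}
\label{eq:fill}
d(x,z)\preceq\frac{1}{\lambda w(x)}\qquad\text{for all configurations }x\subseteq z.
\end{equation}

For $A\subseteq V$, let $\hat A=A\cup(U\setminus N(A))$ be the largest configuration whose
restriction to $V$ is $A$. Thus $\hat\varnothing=u$ and $\hat V=v$. Put
\[
h(A)=H(\hat A)=\abs{N(A)}-(1+\alpha)\abs{A}=\Delta(A)-\alpha\abs{A}.
\]
This function is submodular. More precisely,
\begin{equation}
\label{eq:submod}
h(A)+h(B)-h(A\cup B)=\abs{N(A)\cap N(B)}-(1+\alpha)\abs{A\cap B}\geq h(A\cap B).
\end{equation}
For $j\in B\subseteq V$, put
\begin{equation}
\label{eq:tauB}
\tau(B)=\frac{1}{\lambda w(\hat B\setminus\{j\})}
=\frac{\lambda^{\abs{N(B)}-1}}{\bl^{\abs{B}-1}}=\lambda^{h(B)+\alpha+o(1)}.
\end{equation}
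Then $\tau(B)\geq\tau_{\abs{B}}$, with equality if $B$ is optimal. If $A=B\setminus\{j\}$, then
$\hat B\setminus\{j\}$ is contained in both $\hat A$ and $\hat B$. So \eqref{eq:fill} bounds the
length of one step of a progression:
\begin{equation}
\label{eq:step}
d(\hat A,\hat B)\preceq\tau(B).
\end{equation}

\subsection{Absence of traps and narrow transitions}

\begin{lemma}[{\bf Absence of traps}]
\label{lem:trap}
We have $d(u,v)\preceq\tau$, and $w(x)\,d(x,v)\ll\tau$ for every $x\neq u$.
\end{lemma}

Call a transition \emph{narrow} if its conductance is at most $1/\tau$.

\begin{lemma}[{\bf Narrow transitions}]
\label{lem:narrow}
Let $s\in\{1,\dots,\tilde s\}$ satisfy $\tau_s=\tau$, and consider a path whose last configuration
has at least $s$ particles on $V$. If the path starts at $u$, or if its first two configurations
both have fewer than $s$ particles on $V$, then it contains a narrow transition.
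\end{lemma}

\subsection{Critical gate}

Assume in addition (H3) and (H4). Then $\tau=\tau_{s^*}$, and $\tau_s\ll\tau$ for all other
$s\in\{1,\dots,\tilde s\}$.

\begin{lemma}[{\bf The two sides of the gate}]
\label{lem:sides}
Every transition $x\to y$ in $\gate$ satisfies
\[
c(x,y)=1/\tau,\qquad d(u,x)\ll\tau,\qquad d(y,v)\ll\tau.
\]
\end{lemma}

\begin{lemma}[{\bf The gate cannot be avoided}]
\label{lem:mandatory}
If all transitions $p\to q$ of a path from $u$ to $v$ satisfy $H(p\cup q)\leq g(s^*)$, then one of
them belongs to $\gate$.
\end{lemma}

The sets $x_V$ along such a path need not form an $\alpha$-bounded progression, because a death on
$V$ may raise $h$. (This case is not treated in the proof of \cite[Proposition~5.6]{HNT}.) We use
\eqref{eq:submod} to bypass the offending sets.

\section{Proof of the three metastability theorems}
\label{sec:proof}

Let $L$ be the time spent at $u$ before $T_v$, and let $R=G_v(u,u)$. By Lemma~\ref{lem:local},
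under $\PP_u$ the variable $L$ is exponential with mean $R$.

\subsection{Order of the mean crossover time}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Lemmas~\ref{lem:green}(c) and~\ref{lem:trap} give $R\leq d(u,v)\preceq\tau$. By \eqref{eq:count}
and Lemma~\ref{lem:green}(a),
\begin{equation}
\label{eq:crossings}
\EE_u[M^v_{pq}]\leq c(p,q)\,R\qquad\text{for every transition }p\to q.
\end{equation}
By Lemma~\ref{lem:narrow}, the trajectory from $u$ to $v$ always makes a narrow transition. Summing
\eqref{eq:crossings} over the narrow transitions gives $1\leq\abs{\spX}^2R/\tau$. Hence
$R\asymp\tau$. Using Lemmas~\ref{lem:green}(c) and~\ref{lem:trap} once more, we get
\begin{equation}
\label{eq:rest}
\EE_u[T_v-L]=\sum_{x\neq u}w(x)\,G_v(u,x)\leq\sum_{x\neq u}w(x)\,d(x,v)\ll\tau .
\end{equation}
Therefore
\begin{equation}
\label{eq:mean}
\EE_u[T_v]=R\,[1+o(1)]\asymp\tau .
\end{equation}
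The last sentence of the theorem follows from \eqref{eq:tau}.
\end{proof}

\subsection{Exponential law}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The variable $L/R$ is exponential with mean~$1$, and $(T_v-L)/R\to0$ in $L^1$ by \eqref{eq:rest}.
By \eqref{eq:mean}, $T_v/\EE_u[T_v]$ therefore converges in law to the exponential law with
mean~$1$. The distribution functions converge uniformly because the limit is continuous.
\end{proof}

\subsection{Critical gate}

\begin{proof}[Proof of Theorem~\ref{thm:gate}]
Let $M$ be the total number of gate transitions made up to time $T_v$.

\smallskip\noindent
\emph{Step 1: the gate is crossed.}
If $H(p\cup q)>g(s^*)$, then $c(p,q)\ll1/\tau$, so by \eqref{eq:crossings} the transition $p\to q$
is made with probability $o(1)$. Lemma~\ref{lem:mandatory} gives $\PP_u(M\geq1)\to1$.

\smallskip\noindent
\emph{Step 2: it is crossed once.}
Let $x\to y$ be in the gate and let $p\to q$ be narrow. By \eqref{eq:count} and
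Lemmas~\ref{lem:green}(c) and~\ref{lem:sides},
\[
\EE_y[M^v_{pq}]\leq d(y,v)/\tau=o(1).
\]
By the strong Markov property, the expected number of narrow transitions after the first gate
transition is $o(1)$. Gate transitions are narrow, so $\EE_u[(M-1)^+]\to0$. With Step~1, this gives
$\PP_u(M=1)\to1$ and $\EE_u[M]\to1$.

\smallskip\noindent
\emph{Step 3: pre-factor and uniformity.}
For $x\to y$ in the gate, \eqref{eq:count} and Lemmas~\ref{lem:green}(b) and~\ref{lem:sides} give
\[
\EE_u[M^v_{xy}]=G_v(u,x)/\tau=R/\tau+o(1).
\]
Summing over the gate, we find that $\abs{\gate}\,R/\tau\to1$. Together with \eqref{eq:mean}, this
proves~(i). It also shows that $\EE_u[M^v_{xy}]\to1/\abs{\gate}$. This expectation differs from the
probability that $x\to y$ is the first gate transition by at most $\EE_u[(M-1)^+]$, which proves the
uniformity.

\smallskip\noindent
\emph{Step 4: before and after the gate.}
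By Step~2, with probability tending to~$1$ the path from the gate to $v$ has no narrow transition.
By Lemma~\ref{lem:narrow} with $s=s^*$, this path then avoids $u$ and satisfies~(b).

Now let $p\to q$ be narrow and let $x\to y$ be in the gate. Count the pairs consisting of a
transition $p\to q$ before $T_v$ and a later transition $x\to y$, with no visit to $u$ in between.
By the strong Markov property, \eqref{eq:crossings}, \eqref{eq:count} and
Lemmas~\ref{lem:green}(c) and~\ref{lem:sides}, their expected number is at most
\[
\EE_u[M^v_{pq}]\;\EE_q[M^u_{xy}]\leq\frac{R}{\tau}\cdot\frac{d(x,u)}{\tau}=o(1).
\]
So, with probability tending to~$1$, no narrow transition lies between the last visit to $u$ and the
gate transition. Lemma~\ref{lem:narrow} now gives~(a).
\end{proof}

\section{Examples}
\label{sec:examples}

These examples justify Remark~\ref{rem:compare}. They play no role in the proofs.

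\begin{example}[{\bf Two maximisers}]
\label{ex:tie}
Let $U$ be the edge set of the complete graph $K_5$. Let $V$ consist of two copies of each vertex,
each copy joined to the four edges at that vertex. A subset of $V$ that represents $i$ different
vertices has $10-\binom{5-i}{2}$ neighbours. So listing $V$ pair by pair, from any starting site,
gives an isoperimetric numbering, and
\[
\Delta(1),\dots,\Delta(10)=3,\,2,\,4,\,3,\,4,\,3,\,3,\,2,\,1,\,0 .
\]
For $\alpha=\frac12$, (H0) and (H2) hold with $s^*=1$ and $\tilde s=6$, and $g$ is maximal at both
$1$ and $3$. If $\bl=\lambda^{3/2}/\log\lambda$, then Theorem~\ref{thm:order} gives
$\EE_u[T_v]\asymp\lambda^3\log^2\lambda$, whereas $\tau_{s^*}=\lambda^3$.
\end{example}

\begin{example}[{\bf Subdivided prism}]
\label{ex:prism}
The triangular prism consists of two triangles joined by three rungs. Let $V$ be its vertex set and
$U$ its edge set, joined by incidence, and take $\alpha=\frac34$. Then
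\[
\Delta(1),\dots,\Delta(6)=2,\,3,\,3,\,4,\,4,\,3,
\]
so $s^*=2$, $\tilde s=6$, and (H0) and (H3) hold. Listing one triangle and then the other gives (H2).
Let $\fA$ consist of the singletons and $\fB$ of the pairs within a triangle. The same lists give
(H4.a--c). A set of size~$3$ other than a triangle has $h\geq\frac74>\frac32=\Delta(s^*)-\alpha s^*$.
So the first set of size~$3$ in an $\alpha$-bounded progression from $\varnothing$ is a triangle,
which gives (H4.d).

\emph{After the gate.} With probability $1-o(1)$, the move after the gate transition is the birth on
$V$ that leads to $\hat B$, for some $B\in\fB$. No birth is possible in $\hat B$, and two of its six
particles are on $V$. So with probability $\frac13$ the next configuration has only $s^*-1$ particles
on $V$.

\emph{Before the gate.} Let $B=\{i,j\}$ be a rung, $y=\hat B\setminus\{j\}$, and $x=y\cup\{k\}$ with
$k\in N(\{j\})\setminus N(\{i\})$. The transition $x\to y$ is not in the gate. However, $B$ is optimal,
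so $c(x,y)=1/\tau$, and $d(u,x)\ll\tau$ by \eqref{eq:fill} and \eqref{eq:step} with the set $\{i\}$.
As in Step~3, $\EE_u[M^v_{xy}]\to1/\abs{\gate}$. On the other hand,
\[
\EE_u[M^v_{xy}]=\PP_u(M^v_{xy}\geq1)\,\big(1+\EE_y[M^v_{xy}]\big),
\qquad \EE_y[M^v_{xy}]\leq d(x,v)/\tau\preceq1 .
\]
Hence $x\to y$ is made with probability bounded away from zero. By Step~2, the probability that it is
made after the gate transition is $o(1)$. The move that follows it is a birth at $j$ with probability
$1-o(1)$. So, with probability bounded away from zero, there are $s^*$ particles on $V$ at some time
before the gate is crossed.
\end{example}

\appendix

\section{Proofs}
\label{sec:appendix}

\subsection{Green function}
\label{apx:green}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
(a) The function $G_z$ vanishes if either argument is $z$. On the other states it is the inverse of
the symmetric matrix with off-diagonal entries $-c(x,y)$ and diagonal entries $\sum_{p\neq x}c(x,p)$,
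so it is symmetric. The strong Markov property gives $G_z(x,a)=\PP_x(T_a<T_z)\,G_z(a,a)$.

(b) Write $f=G_z(a,\cdot)$. By the triangle inequality, it suffices to show that
$f(x)-f(y)\leq1/c(x,y)$ for each transition $x\to y$ with $f(x)>f(y)$. Let
$S=\{p: f(p)\geq f(x)\}$. Up to time $T_z$, the number of exits from $S$ exceeds the number of entries
by at most~$1$. Taking expectations with \eqref{eq:count}, we get
\[
\sum_{p\in S,\ q\notin S}c(p,q)\,[f(p)-f(q)]\leq1 .
\]
All terms are non-negative, and one of them is $c(x,y)[f(x)-f(y)]$.

(c) Take $y=z$ in (b), and use the symmetry in (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The number of visits to $a$ before $T_z$ is geometric on $\{1,2,\dots\}$. The holding times at $a$ are
i.i.d.\ exponential and independent of this number, so their sum is exponential. Its mean is
$w(a)G_z(a,a)$ by the definition of $G_z$.
\end{proof}

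\subsection{Absence of traps and narrow transitions}
\label{apx:trap}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
We first show, by downward induction on $\abs{A}$, that
\begin{equation}
\label{eq:induction}
w(\hat A)\,d(\hat A,v)\ll\tau\qquad\text{for all }\varnothing\neq A\subseteq V.
\end{equation}
This is trivial for $A=V$. Otherwise, since the graph is connected, some $j\in V\setminus A$ shares a
neighbour with $A$. Let $B_1=\{j\},B_2,\dots$ be the initial segments of a numbering from (H2), and let
$m\leq\tilde s$ be the first index with $h(B_m)\leq0$. The $B_i$ are optimal, so every non-empty set
with fewer than $m$ elements has $h>0$. We claim that
\begin{equation}
\label{eq:strict}
h(A\cup B_i)<h(A)+h(B_i),\qquad 1\leq i\leq m.
\end{equation}
If $A\cap B_i=\varnothing$, this follows from the equality in \eqref{eq:submod}, because $N(A)$ meets
$N(B_i)$. If not, then $0<\abs{A\cap B_i}<m$ because $j\notin A$. So $h(A\cap B_i)>0$, and the claim
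follows from the inequality in \eqref{eq:submod}.

Since $h(B_i)+\alpha=g(i)\leq g(s^*)$, \eqref{eq:tauB} and \eqref{eq:strict} give
$w(\hat A)\,\tau(A\cup B_i)\ll\tau$. Put $C=A\cup B_m$. Applying \eqref{eq:step} along
$A,A\cup B_1,\dots,C$, we get $w(\hat A)\,d(\hat A,\hat C)\ll\tau$. Moreover, $h(C)<h(A)$ by
\eqref{eq:strict}, so $w(\hat A)\leq w(\hat C)$. As $\abs{C}>\abs{A}$, the induction hypothesis gives
$w(\hat A)\,d(\hat C,v)\ll\tau$. This proves \eqref{eq:induction}.

An optimal set $C$ of size $\tilde s$ has $h(C)\leq0$, so $1/w(\hat C)\leq\lambda^{o(1)}$. Hence
\eqref{eq:induction} gives
\begin{equation}
\label{eq:resettle}
d(\hat C,v)\ll\tau\qquad\text{for every optimal $C$ of size $\tilde s$.}
\end{equation}
Applying \eqref{eq:step} along a numbering of length $\tilde s$, and then \eqref{eq:resettle}, we obtain
$d(u,v)\preceq\tau$.

Finally, let $x\neq u$ and $A=x_V$, so that $x\subseteq\hat A$. By \eqref{eq:fill},
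$w(x)\,d(x,\hat A)\preceq1/\lambda\ll\tau$, since $\tau\geq\tau_1\geq1$. It remains to see that
$w(x)\,d(\hat A,v)\ll\tau$. If $A\neq\varnothing$, this follows from $w(x)\leq w(\hat A)$ and
\eqref{eq:induction}. If $A=\varnothing$, it follows from $w(x)\leq1/\lambda$ and $d(u,v)\preceq\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:narrow}]
No birth is possible in $u$, so the first case is contained in the second. Let $z$ be the first
configuration on the path with $s$ particles on $V$, let $p\to q\to z$ be the two transitions that lead
to it, and put $B=z_V$. Then $q\subseteq\hat B\setminus\{j\}$ for some $j\in B$. Since
$\abs{p_V}\leq s-1=\abs{q_V}$, the transition $q\to p$ is not a birth on $V$. Hence, by \eqref{eq:tauB},
\[
c(p,q)\leq\lambda w(q)\leq1/\tau(B)\leq1/\tau_s=1/\tau. \qedhere
\]
\end{proof}

\subsection{Critical gate}
\label{apx:gate}

\begin{proof}[Proof of Lemma~\ref{lem:sides}]
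Write $y=\hat B\setminus\{j\}$ with $B\in\fB$ and $A=B\setminus\{j\}\in\fA$. By (H4.a), all members of
$Q^*$ have the same number of particles on $U$, so $x\to y$ is a death on $U$. Hence
$c(x,y)=w(x)=\lambda w(y)=1/\tau(B)=1/\tau$.

As $x\subseteq\hat A$, \eqref{eq:fill} gives $d(x,\hat A)\preceq\tau/\lambda$. By (H4.b) and
\eqref{eq:step}, $d(u,\hat A)\preceq\sum_{1\leq s<s^*}\tau_s\ll\tau$. So $d(u,x)\ll\tau$.

On the other side, $d(y,\hat B)\leq1/w(\hat B)=\tau\lambda/\bl\ll\tau$. Follow the progression in (H4.c)
up to its first set $C$ of size $\tilde s$. By \eqref{eq:step},
$d(\hat B,\hat C)\preceq\sum_{s^*<s\leq\tilde s}\tau_s\ll\tau$. Now \eqref{eq:resettle} gives
$d(y,v)\ll\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mandatory}]
Put $h^*=\Delta(s^*)-\alpha s^*=g(s^*)-\alpha$. Then $h^*>0=h(\varnothing)$, by (H3) with $s=0$. Let
$F(x)\supseteq x_V$ be the set of sites of $V$ that have no occupied neighbour in $x$. Along the path, $F$
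goes from $\varnothing$ to $V$. It can grow only at a death on $U$, and shrink only at a birth on $U$.
Consider such a transition, in either direction, between $y$ and $x=y\cup\{k\}$ with $k\in U$. If
$F(x)\subsetneq C\subseteq F(y)$, then $N(C)\subseteq U\setminus y$ and $\abs{C}\geq\abs{x_V}+1$. Therefore
\begin{equation}
\label{eq:key}
h(C)\leq\abs{U\setminus x}+1-(1+\alpha)(\abs{x_V}+1)=H(x)-\alpha\leq h^* .
\end{equation}

Follow $F$ along the path, inserting or deleting sites one at a time, and erase loops. This gives a
progression $\varnothing=A_0,\dots,A_n=V$ of distinct sets, in which the larger set of each step is a set
$C$ as in \eqref{eq:key}. Suppose that $h(A_i)>h^*$. Then $0<i<n$, and $A_i$ is the smaller set in both of
its steps. Hence $A_i=A_{i-1}\cap A_{i+1}$ and $h(A_{i\pm1})\leq h^*$, and \eqref{eq:submod} gives
\[
h(A_{i-1}\cup A_{i+1})\leq2h^*-h(A_i)<h^* .
\]
Replace each such $A_i$ by $A_{i-1}\cup A_{i+1}$. No two of these indices are adjacent, so the result is a
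progression, and it is $\alpha$-bounded.

By (H4.d), it has a step from some $A\in\fA$ to some $B\in\fB$. This step inserts a site, and $h(B)=h^*$.
Every new step that inserts a site ends at a set with $h<h^*$, so our step was present before the
replacement. It thus comes from a death $x\to y$ on $U$ in the path, with
$x_V\subseteq F(x)\subseteq A\subset B\subseteq F(y)$. Equality holds in \eqref{eq:key} for $C=B$, which
forces $N(B)=U\setminus y$ and $y_V=x_V=A$. So $y\in Q^*$ and $x\in Q$.
\end{proof}

\end{document}
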